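\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Comp}{{\sf Comp}}
\newcommand{\SKM}{{\sf SKM}}
\newcommand{\bl}{{\sf bl}}
\newcommand{\mult}{{\sf mult}}
\newcommand{\gap}{{\sf gap}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}

\begin{document}
\pagestyle{plain}
\title{Split multiplicity-free key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A key polynomial that is symmetric in given blocks of variables is a nonnegative sum of products of Schur polynomials. We prove that this sum is multiplicity-free exactly when the indexing composition avoids $25$ explicit patterns. Equivalently, we classify the type $A$ Demazure modules that are multiplicity-free over a standard Levi subgroup. This solves a problem of R.~Hodges--A.~Yong, who settled the case of singleton blocks. The proof uses relations of A.~Joseph to express the multiplicities by polynomials in a matrix, and then studies their leading monomials.
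\end{abstract}
\maketitle

\section{Introduction}

R.~Hodges--A.~Yong \cite{HY2} determined which key polynomials have all monomial coefficients in $\{0,1\}$. That is one extreme of their \emph{split} multiplicity-free problem for key polynomials \cite[Section~4]{HY1}. Theorem~\ref{thm:main} solves the problem in full.

Write $[n]=\{1,\ldots,n\}$ and $\Comp_n={\mathbb Z}_{\geq 0}^n$. The \emph{key polynomials} $\kappa_\alpha$, for $\alpha\in\Comp_n$, are determined by $\kappa_\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ when $\alpha_1\geq\cdots\geq\alpha_n$, and by
\[\kappa_\alpha=\frac{x_j\kappa_{s_j\alpha}-x_{j+1}\,s_j(\kappa_{s_j\alpha})}{x_j-x_{j+1}}\quad\text{when $\alpha_j<\alpha_{j+1}$.}\]
Here $s_j$ exchanges the entries, or the variables, numbered $j$ and $j+1$. See V.~Reiner--M.~Shimozono \cite{RS} for background.

A set $D\subseteq[n-1]$ cuts $[n]$ into intervals, called \emph{blocks}; the index $i$ lies in block number $\bl(i)=1+\#\{d\in D:d<i\}$. Let $\Comp_n(D)$ consist of the $\alpha\in\Comp_n$ that weakly increase on each block. We record $D$ by bars and omit commas. Thus $00|2|1$ means $\alpha=(0,0,2,1)$ and $D=\{2,3\}$.

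For $\gamma\in\Comp_n(D)$, let $\gamma^r$ be the partition formed by the entries in block $r$, and let $s_\gamma=\prod_r s_{\gamma^r}(x_i:\bl(i)=r)$ be the product of Schur polynomials. If $\alpha\in\Comp_n(D)$ then $\kappa_\alpha$ is symmetric in each block of variables, and
\[\kappa_\alpha=\sum_{\gamma\in\Comp_n(D)}c^\alpha_\gamma\, s_\gamma,\qquad c_\gamma^\alpha\in{\mathbb Z}_{\geq0}.\]
Set $\mult(\alpha)=\max_\gamma c^\alpha_\gamma$. As in \cite{HY1}, $\kappa_\alpha$ is \emph{$D$-multiplicity-free} if $\mult(\alpha)=1$.

Say that $\alpha\in\Comp_n(D)$ \emph{contains} $\beta\in\Comp_k(D')$ if there are $j_1<\cdots<j_k$ such that, for all $s<t$:
\begin{itemize}
\item $j_s,j_t$ share a block of $\alpha$ if and only if $s,t$ share a block of $\beta$;
\item if $\beta_s<\beta_t$ then $\alpha_{j_t}-\alpha_{j_s}\geq\beta_t-\beta_s$.
\end{itemize}
Otherwise $\alpha$ \emph{avoids} $\beta$. In contrast with \cite{HY2}, no inequality is imposed when $\beta_s\geq\beta_t$. The \emph{dual} $\beta^*$ is obtained by reversing $\beta$, bars included, and subtracting each entry from $\max\beta$. Let $\SKM$ consist of the following patterns and their duals, $25$ in all:
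\[\begin{array}{l@{\qquad}l}
\text{(P1)}& 0|1|2\\[2pt]
\text{(P2)}& 0|0|2|1,\quad 0|0|12,\quad 01|23\\[2pt]
\text{(P3)}& 00|2|2|1,\quad 00|2|12,\quad 00|23|1,\quad 00|123\\[2pt]
\text{(P4)}& 000|33|22,\quad 000|2244\\[2pt]
\text{(P5)}& 00|2|0|22,\quad 00|03|22\\[2pt]
\text{(P6)}& 2|00|33|1,\quad 002|33|1,\quad 002|133.
\end{array}\]

\begin{theorem}\label{thm:main}
Let $D\subseteq[n-1]$ and $\alpha\in\Comp_n(D)$. Then $\kappa_\alpha$ is $D$-multiplicity-free if and only if $\alpha$ avoids every pattern in $\SKM$.
\end{theorem}

\begin{example}
$\alpha=00|2|1$ avoids $\SKM$, and
\[\kappa_\alpha=s_{00|2|1}+s_{01|1|1}+s_{02|0|1}+s_{01|2|0}+s_{02|1|0}+s_{11|1|0}+s_{12|0|0}.\]
This is multiplicity-free, although the monomial $x_1x_2x_3$ has coefficient $2$.\qed
\end{example}

\begin{example}
$\alpha=002|244$ contains $002|133$. Here $\kappa_\alpha$ is a Schur polynomial, and $c^\alpha_{123|123}$ is the Littlewood--Richardson coefficient $c^{(4,4,2,2)}_{(3,2,1),(3,2,1)}=2$.\qed
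\end{example}

When $D=[n-1]$, only $0|1|2$, $0|0|2|1$ and $1|0|2|2$ can occur. In the absence of the first, an occurrence of either of the others amounts to $\alpha_{j_2}\leq\alpha_{j_1}<\alpha_{j_4}\leq\alpha_{j_3}$ with $\alpha_{j_3}-\alpha_{j_2}\geq2$. Sorting by ties gives the four longer patterns of \cite[Theorem~1.1]{HY2}, so we recover that theorem. When all of $\alpha$ is weakly increasing, we recover the type $A$ case of J.~Stembridge's classification \cite{Stem} of multiplicity-free restrictions to Levi subgroups. E.~Col\'on \cite{Colon} treated flagged Schur polynomials with a generic flag.

The closest earlier work is by J.~Min \cite{Min}, who classified the Levi-spherical Schubert varieties in $GL_n/P$. That extends results of R.~Hodges--V.~Lakshmibai \cite{HL}, Y.~Gao--R.~Hodges--A.~Yong \cite{GHY} and M.~Can--P.~Saha \cite{CS}. In the present language, \cite{Min} decides when $\kappa_{N\alpha}$ is $D$-multiplicity-free for \emph{all} $N\geq1$. It also settles the individual $\kappa_\alpha$ whose entries are distinct. Our six families have the same underlying configurations as the patterns of \cite{Min}. What is new is the exact size of the differences needed to create multiplicity, and the fact that nothing else creates it when the Schubert variety is not spherical. One consequence is that a single key polynomial detects sphericality in any partial flag variety:

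\begin{corollary}\label{cor:three}
Let $\alpha\in\Comp_n(D)$. Then $\kappa_{N\alpha}$ is $D$-multiplicity-free for all $N\geq1$ if and only if $\kappa_{3\alpha}$ is. The number $3$ cannot be lowered.
\end{corollary}

Section~\ref{sec:model} proves a preparatory result (Theorem~\ref{thm:model}) for $\alpha$ avoiding $0|1|2$. It realizes $c_\gamma^\alpha$ as the dimension of a space of polynomials in a matrix, and bounds that dimension by a count of integer matrices. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Necessity uses the polynomials, together with monotonicity of $\mult$ under containment (Proposition~\ref{prop:mono}). Sufficiency uses the bound. None of the classifications above is assumed.

In another direction, P.~Guo--Z.~Lin--S.~Peng \cite{GLP} extended \cite{HY2}, and the theorem of A.~Fink--K.~M\'esz\'aros--A.~St.~Dizier \cite{FMS} on Schubert polynomials, to dual characters of flagged Weyl modules. Those results concern $D=[n-1]$. We do not treat the split problem for Schubert polynomials, or for other Lie types.

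\section{Demazure modules and the relations of A.~Joseph}\label{sec:model}

\subsection{Split multiplicities}

Fix $\alpha\in\Comp_n(D)$. Let $U=1+{\mathfrak n}\subset GL_n(\C)$ be the upper unitriangular group, so ${\mathfrak n}$ is spanned by the matrix units $E_{kl}$ with $k<l$. Let $L$ be the block diagonal subgroup given by $D$, and let $U_L=U\cap L=1+{\mathfrak n}_L$. Fix $m\geq\max\alpha$. Put $C_s=\{i:\alpha_i\geq s\}$, $e_C=\bigwedge_{i\in C}e_i$, and
\[v_\alpha=e_{C_1}\otimes\cdots\otimes e_{C_m}\in(\Lambda\C^n)^{\otimes m}.\]
This is an extremal vector of weight $\alpha$ in an irreducible $GL_n$-module. The \emph{Demazure module} $V_\alpha={\mathcal U}({\mathfrak n})v_\alpha$ is an $L$-submodule of that module, and its character is $\kappa_\alpha$; see \cite{Joseph,RS,HY1}. The following presentation is also used in \cite{Hodges,Min}.

\begin{theorem}[{\cite[Theorem~3.4]{Joseph}, \cite[Proposition~2.1]{Polo}}]\label{thm:Joseph}
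The annihilator of $v_\alpha$ in ${\mathcal U}({\mathfrak n})$ is the left ideal generated by $E_{kl}^{\max(\alpha_l-\alpha_k,0)+1}$ for $k<l$.
\end{theorem}

Let $\FF(\alpha)$ be the space of left $U_L$-invariant polynomial functions $F$ on $U$ such that
\begin{equation}\label{eqn:deg}
\deg_t F\big(u(1+tE_{kl})\big)\leq\max(\alpha_l-\alpha_k,0)\quad\text{for all $u\in U$ and $k<l$.}
\end{equation}
Give the coordinate $u_{kl}$ the weight $e_k-e_l$.

\begin{proposition}\label{prop:F}
$\FF(\alpha)=\bigoplus_{\gamma\in\Comp_n(D)}\FF(\alpha)_{\gamma-\alpha}$ and $\dim\FF(\alpha)_{\gamma-\alpha}=c^\alpha_\gamma$. Each $F\in\FF(\alpha)$ has the form $F(u)=\phi(uv_\alpha)$ for some $\phi\in V_\alpha^*$.
\end{proposition}
\begin{proof}
Let $\theta\in{\mathcal U}({\mathfrak n})$ act on $\C[U]$ as a left-invariant differential operator. The pairing $(\theta F)(1)$ identifies $\C[U]$ with the graded dual of ${\mathcal U}({\mathfrak n})$. A function $F$ is orthogonal to ${\mathcal U}({\mathfrak n})E_{kl}^{d+1}$ exactly when $E_{kl}^{d+1}F=0$. So, by Theorem~\ref{thm:Joseph}, $\phi\mapsto\phi(uv_\alpha)$ identifies $V_\alpha^*$ with the functions satisfying \eqref{eqn:deg}. The left $U_L$-invariant ones correspond to $(V_\alpha/{\mathfrak n}_LV_\alpha)^*$. Each irreducible $L$-summand with character $s_\gamma$ contributes one line to this quotient, of weight $\gamma$, its lowest weight. The corresponding function has weight $\gamma-\alpha$.
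\end{proof}

Partially order $[n]$ by
\[k\prec l\iff\bl(k)<\bl(l)\text{ and }\alpha_k<\alpha_l.\]
\emph{For the rest of this section, assume $\alpha$ avoids $0|1|2$.} Call $l$ \emph{high} if $k\prec l$ for some $k$, and \emph{low} otherwise. By our assumption, $k\prec l$ forces $k$ to be low. Inside a block, the low indices precede the high ones and carry strictly smaller entries.

List the low indices as $\ell_1,\ldots,\ell_p$, taking the blocks from left to right and reading each block backwards. List the high indices as $h_1,\ldots,h_q$, taking the blocks from right to left and reading each block forwards. Put $a_i=\alpha_{\ell_i}$ and $b_j=\alpha_{h_j}$. Both lists are antichains, so
\[a_1\geq\cdots\geq a_p\quad\text{and}\quad b_1\leq\cdots\leq b_q.\]
Let $S=\{(i,j):\ell_i\prec h_j\}$, drawn in matrix coordinates. The block condition for $\ell_i\prec h_j$ survives moving up or left, and the condition $a_i<b_j$ survives moving down or right. Hence
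\begin{equation}\label{eqn:convex}
(i,j),(i',j')\in S,\ \ i\leq i',\ \ j\leq j'\ \Longrightarrow\ (i',j),(i,j')\in S.
\end{equation}

\begin{definition}
$\HH(\alpha)$ is the space of polynomials $f$ in a $p\times q$ matrix $z=(z_{ij})$ such that:
\begin{itemize}
\item[(H0)] $f$ only involves the $z_{ij}$ with $(i,j)\in S$.
\item[(H1)] If $\ell_i<h_j$ and $a_i<b_j$, then $\deg_tf(z+tZ)\leq b_j-a_i$ for every matrix $Z$ of rank at most one supported in $[i]\times[j]$.
\item[(H2)] If $i<i'$ and $\bl(\ell_i)=\bl(\ell_{i'})$, then after adding $t$ times row $i$ of $z$ to row $i'$, $f$ has degree at most $a_i-a_{i'}$ in $t$.
\item[(H3)] If $j<j'$ and $\bl(h_j)=\bl(h_{j'})$, then after adding $t$ times column $j$ of $z$ to column $j'$, $f$ has degree at most $b_{j'}-b_j$ in $t$.
\end{itemize}
\end{definition}

Give $z_{ij}$ the weight $e_{\ell_i}-e_{h_j}$. The weight of a monomial $z^A$ then records the \emph{margins} of $A$, that is, its row and column sums. A \emph{chain} is a nonempty set of cells that can be listed with weakly increasing rows and weakly decreasing columns. For a chain $\Gamma$, let $A(\Gamma)$ be the sum of the entries of $A$ on $\Gamma$.

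\begin{definition}
A nonnegative integer matrix $A$ supported in $S$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $A(\Gamma)\leq b_j-a_i$ for all $(i,j)\in S$ and all chains $\Gamma\subseteq[i]\times[j]$.
\item[(A2)] $a_{i+1}+\sum_{l\leq j}A_{i+1,l}\leq a_i+\sum_{l<j}A_{il}$ for all $j$, whenever $\bl(\ell_i)=\bl(\ell_{i+1})$.
\item[(A3)] $-b_{j+1}+\sum_{k\leq i}A_{k,j+1}\leq-b_j+\sum_{k<i}A_{kj}$ for all $i$, whenever $\bl(h_j)=\bl(h_{j+1})$.
\end{itemize}
\end{definition}

Condition (A1) has the form of the Dyck path inequalities of E.~Feigin--G.~Fourier--P.~Littelmann \cite{FFL}; see \cite{Fourier} for their use with Demazure modules. Conditions (A2) and (A3) are of Littlewood--Richardson type.

\begin{theorem}\label{thm:model}
Suppose $\alpha\in\Comp_n(D)$ avoids $0|1|2$.
\begin{itemize}
\item[(I)] There is a weight-preserving isomorphism $\FF(\alpha)\cong\HH(\alpha)$.
\item[(II)] $c_\gamma^\alpha$ is at most the number of admissible $A$ such that $z^A$ has weight $\gamma-\alpha$.
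\end{itemize}
\end{theorem}

If no index is isolated in $\prec$, replacing $\alpha$ by $\alpha^*$ exchanges low with high, and transposes $S$, $\HH(\alpha)$ and the admissible matrices. We call this symmetry \emph{duality}.

\subsection{Lemmas}

Order monomials lexicographically, with $z_{11}>z_{12}>\cdots>z_{1q}>z_{21}>\cdots$. Then $z_{ij}z_{i'j'}>z_{ij'}z_{i'j}$ whenever $i<i'$ and $j<j'$.

\begin{lemma}\label{lemma:chain}
Let $f\neq0$ have leading monomial $z^A$, and let $R$ be a rectangle of cells. Suppose $\deg_tf(z+tZ)\leq d$ for all $Z$ of rank at most one supported in $R$. Then $A(\Gamma)\leq d$ for every chain $\Gamma\subseteq R$.
\end{lemma}
\begin{proof}
If not, choose an integer matrix $B_0$ with $0\leq B_0\leq A$ entrywise, supported on a chain in $R$, and with entries summing to $d+1$. Put $Z_{ij}=\xi_i\eta_j$ on $R$. Extracting one monomial in $\xi,\eta$ from the coefficient of $t^{d+1}$ in $f(z+tZ)$ gives
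\begin{equation}\label{eqn:Taylor}
\sum_B\frac{\partial^Bf}{B!}=0,
\end{equation}
where $B$ runs over the nonnegative integer matrices supported in $R$ with the margins of $B_0$.

A matrix supported on a chain is determined by its margins: pair the row indices, listed increasingly with multiplicity, with the column indices, listed decreasingly. Thus if $B\neq B_0$, then $z^B$ has a factor $z_{ij}z_{i'j'}$ with $i<i'$ and $j<j'$. Replacing this factor by $z_{ij'}z_{i'j}$ lowers $z^B$ and keeps the margins. Hence $z^{B_0}$ is the smallest of the $z^B$. For $B\neq B_0$, the monomial $z^{A-B_0+B}$ exceeds $z^A$, so it is absent from $f$. Therefore only $B_0$ contributes to the coefficient of $z^{A-B_0}$ in \eqref{eqn:Taylor}. Its contribution is nonzero, a contradiction.
\end{proof}

The next lemma is needed in Section~\ref{sec:suff}. Let $B$ be a nonnegative integer matrix. Let $\sigma,\rho$ be partitions, padded with zeros, whose parts are indexed by the rows and the columns of $B$, respectively. Call $B$ \emph{$(\sigma,\rho)$-lattice} if, whenever the indices make sense,
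\[\sigma_{i+1}+\sum_{l\leq j}B_{i+1,l}\leq\sigma_i+\sum_{l<j}B_{il}\quad\text{and}\quad\rho_{j+1}+\sum_{k\leq i}B_{k,j+1}\leq\rho_j+\sum_{k<i}B_{kj}.\]

\begin{lemma}\label{lemma:lattice}
\begin{itemize}
\item[(a)] A $(0,0)$-lattice matrix is diagonal, with weakly decreasing diagonal entries.
\item[(b)] Suppose $\sigma=(s)$ or $\sigma=(1^s)$ for some $s\geq 0$, or that there are at most two rows. Then at most one $(\sigma,0)$-lattice matrix has given margins.
\item[(c)] For a chain $\Gamma$, let $\epsilon(\Gamma)$ count the true statements among ``$\Gamma$ lies in the first $s$ rows'' and ``$\Gamma$ lies in the first $r$ columns''. At most one $((1^s),(1^r))$-lattice matrix $B$ with given margins satisfies
\begin{equation}\label{eqn:two}
B(\Gamma)\leq2-\epsilon(\Gamma)\quad\text{for all chains $\Gamma$.}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(a), (b): Let $\mu$ be $\sigma$ plus the row sums of $B$, and let $\nu$ be the column sums. Put $B_{ij}$ copies of $j$ in row $i$ of $\mu/\sigma$. When $\rho=0$, the two families of inequalities say that this filling is semistandard and that its reverse reading word is a lattice word. So these matrices are the Littlewood--Richardson tableaux of shape $\mu/\sigma$ and content $\nu$. If $\sigma=0$, row $i$ of such a tableau only has $i$'s, which is (a). Part (b) follows from the Pieri rules and, for two rows, the Clebsch--Gordan rule.

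(c): Induct on the number of rows plus columns, the case of a matrix with no cells being trivial. If $s=r=0$, use (a). Otherwise \eqref{eqn:two} gives
\[B=\begin{pmatrix}0&P\\Q&B'\end{pmatrix},\]
with a zero block of size $s\times r$, and with all entries of $P$ and $Q$ at most $1$. Both $P$ and $Q$ are $(0,0)$-lattice, hence diagonal. So $P$ is determined by the first $s$ row sums of $B$, and $Q$ by the first $r$ column sums. Moreover, the column sums of $P$ form a partition $(1^{r'})$, and the row sums of $Q$ form a partition $(1^{s'})$.

Thus $B'$ is $((1^{s'}),(1^{r'}))$-lattice, and its margins are determined. A chain in the first $s'$ rows of $B'$ can be extended at its lower end by the $1$ in row $s'$ of $Q$. A chain in the first $r'$ columns can be extended at its upper end by the $1$ in column $r'$ of $P$. Since every chain has sum at most $2$ in $B$, the matrix $B'$ satisfies \eqref{eqn:two} for $s',r'$. By induction, $B'$ is determined.
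\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

(I): View a $p\times q$ matrix as an $n\times n$ matrix by placing entry $(i,j)$ in position $(\ell_i,h_j)$. Any two such matrices have product zero. Let $S^+\supseteq S$ be the set of cells with $\ell_i<h_j$, or equivalently $\bl(\ell_i)\leq\bl(h_j)$. It is closed under moving up or left.

Write ${\mathfrak n}={\mathfrak n}_L\oplus{\mathfrak e}\oplus{\mathfrak n}_0$. Here ${\mathfrak e}$ is spanned by the $E_{kl}$ with $k\prec l$, and ${\mathfrak n}_0$ by those with $\bl(k)<\bl(l)$ and $\alpha_k\geq\alpha_l$. Each summand is closed under multiplication. With $U_0=1+{\mathfrak n}_0$, the product map $U_L\times(1+{\mathfrak e})\times U_0\to U$ is an isomorphism of varieties: solve for the entries in order of distance from the diagonal. Hence
\[F\big(u_L(1+N)u_0\big)=f(N)\qquad(u_L\in U_L,\ N\in{\mathfrak e},\ u_0\in U_0)\]
defines a weight-preserving bijection between the left $U_L$-invariant, right $U_0$-invariant $F$ and the $f$ satisfying (H0). Right $U_0$-invariance is exactly \eqref{eqn:deg} for the $E_{kl}\in{\mathfrak n}_0$. Also, factoring $1+N$ into its three components shows
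\begin{equation}\label{eqn:Ff}
F(1+N)=f(N)\quad\text{for all $N$ supported in $S^+$.}
\end{equation}
We show that $F\in\FF(\alpha)$ if and only if $f\in\HH(\alpha)$.

($\Rightarrow$) The polynomial $f$ ignores the cells outside $S^+$, and the operations in (H2) and (H3) never add an entry outside $S^+$ to one inside. So it is enough to test (H1)--(H3) at $z=N$ supported in $S^+$.

For $Z$ as in (H1), Proposition~\ref{prop:F} and \eqref{eqn:Ff} give
\[f(N+tZ)=\phi\big((1+N)(1+tZ)v_\alpha\big).\]
As $Z$ has rank at most one, $(1+tZ)e_{C_s}$ has degree at most one in $t$. It is constant unless $Z$ has a nonzero entry in a position $(k,l)$ with $k\notin C_s$ and $l\in C_s$. In that event $a_i\leq\alpha_k<s\leq\alpha_l\leq b_j$. At most $b_j-a_i$ values of $s$ qualify, proving (H1).

If $k<l$ share a block, left invariance gives
\[F\big((1+N)(1+tE_{kl})\big)=F\big((1-tE_{kl})(1+N)(1+tE_{kl})\big).\]
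This equals $f(N-tE_{kl}N)$ if $k,l$ are low, and $f(N+tNE_{kl})$ if $k,l$ are high. So \eqref{eqn:deg} implies (H2) and (H3).

($\Leftarrow$) We must check \eqref{eqn:deg} when $k\prec l$, and when $k<l$ share a block. Let $u=u_L(1+N)u_0$ with $N\in{\mathfrak e}$. Then $u_0E_{kl}u_0^{-1}=\xi\eta$, where $\xi$ is column $k$ of $u_0$ and $\eta$ is row $l$ of $u_0^{-1}$. We have $\xi_k=\eta_l=1$. Any other nonzero $\xi_{k'}$ has $\bl(k')<\bl(k)$ and $\alpha_{k'}\geq\alpha_k$. Any other nonzero $\eta_{l'}$ has $\bl(l')>\bl(l)$ and $\alpha_{l'}\leq\alpha_l$.

Decompose $\xi\eta=Z_L+Z+Z_0$ in ${\mathfrak n}_L\oplus{\mathfrak e}\oplus{\mathfrak n}_0$. Here $Z_L=E_{kl}$ if $k,l$ share a block, and $Z_L=0$ otherwise. The three components are supported in $[1,k]\times[l,n]$, so all products of two of them vanish. Also $Z_LN,NZ_L\in{\mathfrak e}$ and $Z_LNZ_L=0$. Therefore
\[u(1+tE_{kl})=u_L(1+tZ_L)\cdot(1+N_t)\cdot(1+tZ_0)u_0,\qquad N_t=N-tZ_LN+tNZ_L+tZ.\]
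We need $\deg_tf(N_t)\leq\alpha_l-\alpha_k$.

\noindent\textit{Case 1:} ($k=\ell_i$ is low and $l=h_j$ is high) Here $N_t=N+tZ$. On $S$, the matrix $Z$ agrees with $(\xi_{\ell_{i'}}\eta_{h_{j'}})_{i',j'}$, which has rank one and is supported in $[i]\times[j]$. Apply (H0) and (H1).

\noindent\textit{Case 2:} ($k,l$ are both low) Here $N_t=N-tE_{kl}N+tZ$. A nonzero entry of $Z$ in position $(k',l')$ has $\alpha_{k'}<\alpha_{l'}\leq\alpha_l$. Hence $l\not\prec l'$, and also $k'=k$, since otherwise $k'\prec l$. So $Z$ lies in row $k$, and $E_{lk}Z$ vanishes on $S$. By (H0),
\[f(N_t)=f\big((1-tE_{kl})(N-E_{lk}Z)\big).\]
Apply (H2).

\noindent\textit{Case 3:} ($k,l$ are both high) Now a nonzero entry of $Z$ in position $(k',l')$ has $\alpha_k\leq\alpha_{k'}<\alpha_{l'}$. Hence $k'\not\prec k$, and also $l'=l$, since otherwise $k\prec l'$. Thus $f(N_t)=f\big((N+ZE_{lk})(1+tE_{kl})\big)$. Apply (H3).

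\smallskip
(II): The dimension of a finite-dimensional space of polynomials is its number of leading monomials. By (I) and Proposition~\ref{prop:F}, it suffices to show that if a weight vector $f\in\HH(\alpha)$ has leading monomial $z^A$, then $A$ is admissible. By (H0), (H1) and Lemma~\ref{lemma:chain}, $A$ is supported in $S$ and satisfies (A1).

For (A2), let $y,y'$ be rows $i,i+1$ of $z$, and suppress the other rows. Let $d=a_i-a_{i+1}$, and let $r=\sum_lA_{il}$ be the degree of $f$ in $y$. For any scalar $s$, (H2) shows that $g(y,y')=f(y,y'+sy)$ has degree at most $r+d$ in $y$. So for any row vector $\eta$,
\[f(y+t\eta,\,y'+ts\eta)=g(y+t\eta,\,y'-sy)\]
has degree at most $r+d$ in $t$. By continuity, this bound holds along every matrix of rank at most one supported in these two rows. Apply Lemma~\ref{lemma:chain} to the chain $\{(i,l):l\geq j\}\cup\{(i+1,l):l\leq j\}$. It gives
\[\sum_{l\geq j}A_{il}+\sum_{l\leq j}A_{i+1,l}\leq r+d,\]
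which is (A2). The same argument with columns gives (A3).\qed

\section{Proof of the classification theorem}\label{sec:proof}

\subsection{Products of minors and proof of necessity}

We first reduce to the patterns themselves. Compare the monotonicity result for Schubert polynomials in \cite{FMS}.

\begin{proposition}\label{prop:mono}
If $\alpha$ contains $\beta$, then $\mult(\alpha)\geq\mult(\beta)$.
\end{proposition}
\begin{proof}
If $\alpha$ and $\beta$ have equal length, then $\FF(\beta)\subseteq\FF(\alpha)$ by \eqref{eqn:deg}, and Proposition~\ref{prop:F} applies. It remains to treat the case where $\beta$ is obtained from $\alpha$ by deleting one entry $\alpha_l=c$. Index $\beta$ by $[n]\setminus\{l\}$, allowing the block $r=\bl(l)$ to become empty.

Let $W$ have basis $w_1,\ldots,w_m$, and identify $(\Lambda\C^n)^{\otimes m}=\Lambda(\C^n\otimes W)$. Skew Howe duality \cite{Howe} states that $\Lambda(V\otimes W)=\bigoplus_\mu{\mathbb S}_\mu V\otimes{\mathbb S}_{\mu'}W$ as a $GL(V)\times GL(W)$-module. Here ${\mathbb S}_\mu$ is a Schur functor and $\mu'$ is the conjugate partition. Apply this to each block. Since $V_\alpha$ is an $L$-submodule,
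\[V_\alpha=\bigoplus_\gamma{\mathbb S}_\gamma\otimes K_\gamma^\alpha,\qquad K^\alpha_\gamma\subseteq\bigotimes_s{\mathbb S}_{(\gamma^s)'}W,\qquad\dim K^\alpha_\gamma=c^\alpha_\gamma,\]
where ${\mathbb S}_\gamma$ is the $L$-module with character $s_\gamma$. The same holds for $\beta$. Put $\omega=\bigwedge_{s\leq c}(e_l\otimes w_s)$. Then $v_\alpha=\pm v_\beta\wedge\omega$, and $E_{ij}\omega=0$ for $i,j\neq l$. Hence $V_\beta\wedge\omega\subseteq V_\alpha$.

Fix $\gamma$ with $c^\beta_\gamma\neq0$. Let $\widetilde\gamma$ be obtained by inserting $c$ into block $r$ of $\gamma$, in sorted position. Put $\mu=\gamma^r$ and $\nu=\widetilde\gamma^{\,r}$, so that $\nu'=\mu'+(1^c)$. Then ${\mathbb S}_{\nu'}W$ occurs once in ${\mathbb S}_{\mu'}W\otimes\Lambda^cW$, as the Cartan component. Let $\chi$ be the projection onto it.

Let $V$ be spanned by the $e_i$ in block $r$, and $V^\circ$ by those with $i\neq l$. Exterior multiplication is a $GL(W)$-equivariant embedding
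\[{\mathbb S}_\mu V^\circ\otimes{\mathbb S}_{\mu'}W\otimes\Lambda^c(e_l\otimes W)\hookrightarrow\Lambda(V\otimes W).\]
Follow it by the projection onto ${\mathbb S}_\nu V\otimes{\mathbb S}_{\nu'}W$. This projection is $GL(W)$-isotypic, so by Schur's lemma the composite is $\iota\otimes\chi$ for an injective linear map $\iota$. The projection is also $GL(V)$-isotypic, so, acting in block $r$, it preserves $V_\alpha$. Consequently, applying $\chi(\,\cdot\otimes\omega)$ in factor $r$ maps $K^\beta_\gamma$ into $K^\alpha_{\widetilde\gamma}$.

This last map is injective. Indeed, $\bigoplus_\lambda{\mathbb S}_\lambda W$ with the Cartan product is a domain, being a subring of the functions on $GL(W)$ invariant under a maximal unipotent subgroup. Hence $c^\beta_\gamma\leq c^\alpha_{\widetilde\gamma}$.
\end{proof}

It remains to show that $\mult(\beta)\geq2$ for each $\beta\in\SKM$. For (P1), $\kappa_\beta=s_{(2,1)}(x_1,x_2,x_3)$ has the term $2x_1x_2x_3$. The other patterns avoid $0|1|2$ and have no isolated index. By duality, we need only consider those printed in (P2)--(P6). By Theorem~\ref{thm:model}(I), it suffices to find two independent elements of $\HH(\beta)$ of equal weight.

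Let $\Delta^I_J$ be the minor of $z$ with rows $I$ and columns $J$; a variable counts as a $1\times1$ minor. We use one pair of products of minors for each family:
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
 & a & b & f_1 & f_2\\ \hline
\text{(P2)}&00\text{ or }10&12\text{ or }23& z_{12}z_{21}&\Delta^{12}_{12}\\
\text{(P3)}&00&122\text{ or }123& z_{13}\Delta^{12}_{12}&z_{11}\Delta^{12}_{23}\\
\text{(P4)}&000&2233\text{ or }2244& z_{13}\Delta^{12}_{12}\Delta^{123}_{134}&z_{11}\Delta^{12}_{34}\Delta^{123}_{123}\\
\text{(P5)}&000&222\text{ or }223& \Delta^{12}_{13}\Delta^{13}_{12}&z_{13}z_{31}\Delta^{12}_{12}\\
\text{(P6)}&200&133& \Delta^{12}_{23}\Delta^{23}_{12}&z_{12}z_{21}\Delta^{23}_{23}
\end{array}\]
In each line, $f_1$ and $f_2$ have the same weight and different irreducible factors, so they are independent. The only cells outside $S$ are $(3,3)$ for (P5) and $(1,1)$ for (P6). Thus (H0) holds.

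The degree in (H1) is at most the number of factors whose submatrix meets $[i]\times[j]$. For both $f_1$ and $f_2$, this number is at most:
\begin{itemize}
\item[(P2)] $1$ if $(i,j)\neq(2,2)$, and $2$ otherwise;
\item[(P3)] $1$ if $j=1$, and $2$ otherwise;
\item[(P4)] $2$ if $j\leq2$, and $3$ otherwise;
\item[(P5)] $2$ if $(i,j)\neq(3,3)$, and $3$ otherwise;
\item[(P6)] $1$ if $i=1$ or $j=1$, and $3$ otherwise.
\end{itemize}
Whenever $a_i<b_j$ these bounds are at most $b_j-a_i$, except at $(3,3)$ for $00|2|0|22$. There $\ell_3>h_3$, so (H1) imposes nothing.

The degree in (H2) is at most the number of factors that use row $i'$ but not row $i$. Suppose $i<i'$ and $\bl(\ell_i)=\bl(\ell_{i'})$. In the table, if $a_i=a_{i'}$ then every factor using $i'$ also uses $i$. If $a_i>a_{i'}$ then at most $a_i-a_{i'}$ factors use $i'$. This proves (H2). The same two statements hold for columns, proving (H3). Necessity follows.

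\subsection{Proof of sufficiency}\label{sec:suff}

Assume $\alpha$ avoids $\SKM$. Call $\alpha$ \emph{connected} if $n\geq2$ and the comparability graph of $\prec$ is connected. Call $\alpha$ \emph{exceptional} if it has three blocks and all its entries lie in $\{v,v+2\}$ for some $v$.

\begin{lemma}\label{lemma:exceptional}
If $\alpha$ is exceptional then $\mult(\alpha)=1$.
\end{lemma}
\begin{proof}
Since $\FF(\alpha)$ only depends on differences of entries, we may take $v=0$. Then $V_\alpha$ is an $L$-submodule of ${\mathbb S}_{(2^k)}\C^n$ for some $k$. Writing $\lambda,\mu,\nu$ for $\gamma^1,\gamma^2,\gamma^3$,
\[c^\alpha_\gamma\leq\langle s_\lambda s_\mu s_\nu,s_{(2^k)}\rangle=\langle s_{\lambda'}s_{\mu'}s_{\nu'},s_{(k,k)}\rangle.\]
If nonzero, the right side counts the $SL_2$-invariants in a tensor product of three irreducibles. So it is at most $1$.
\end{proof}

Until the conclusion of the proof, assume $\alpha$ is connected and not exceptional. These assumptions, and avoidance of $\SKM$, also hold for $\alpha^*$. So each statement below has a dual, with rows and columns exchanged.

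A \emph{run} is a maximal subset $X$ of a block on which $\alpha$ is constant; write $\alpha_X$ for the value. Low runs, denoted $X,X',\ldots$, are intervals of rows. High runs, denoted $Y,Y',\ldots$, are intervals of columns. The words above, below, left and right always refer to the $p\times q$ matrix.

If $X\prec Y$, call $X$ and $Y$ \emph{neighbors}, and call the rectangle $XY=X\times Y\subseteq S$ an \emph{edge}. Put $\gap(XY)=\alpha_Y-\alpha_X$. Gaps weakly increase downward and to the right. An edge $XY$ is \emph{thick} if $|X|,|Y|,\gap(XY)\geq2$. Two runs are \emph{close} if they share a block and their values differ by $1$.

\begin{lemma}\label{lemma:structure}
Let $X\neq X'$ and $Y\neq Y'$.
\begin{itemize}
\item[(a)] If $XY,XY',X'Y,X'Y'$ are all edges, then all four have gap $1$.
\item[(b)] If $|X|\geq2$, and $XY,XY'$ are edges of gap at least $2$, then $X$ has no third neighbor.
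\item[(c)] If $|X|\geq3$, both $XY$ and $XY'$ are thick, and $\gap(XY)\geq3$, then $Y,Y'$ are close.
\item[(d)] If $XY$ is thick and $X'Y,XY'$ are edges, then one of the following holds:
\begin{itemize}
\item[(i)] $\bl(X)<\bl(Y')=\bl(X')<\bl(Y)$, $\alpha_{X'}=\alpha_X$, and $\alpha_{Y'}=\alpha_Y=\alpha_X+2$.
\item[(ii)] $\alpha_X<\alpha_{Y'}\leq\alpha_{X'}<\alpha_Y$. Moreover, $\gap(XY)=2$, or $X,X'$ are close, or $Y,Y'$ are close.
\end{itemize}
\item[(e)] If $XY$ is thick and $X$ has a neighbor $Y'$ to the right of $Y$, then $\gap(XY')\geq3$ and $X$ is the only neighbor of $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(a): Say $X$ is above $X'$ and $Y$ is left of $Y'$, and suppose the largest gap, $\gap(X'Y')$, is at least $2$. If $X,X'$ share a block and so do $Y,Y'$, then $\alpha$ contains $01|23$. If exactly one of these pairs shares a block, $\alpha$ contains $0|0|12$ or its dual. If neither does, $\alpha$ contains $0|0|2|1$ when $\alpha_X=\alpha_{X'}$, and its dual $1|0|2|2$ when $\alpha_X>\alpha_{X'}$.

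(b): Otherwise $X$ has neighbors $Y_1,Y_2,Y_3$, from left to right, with $\gap(XY_2)\geq2$. Take two indices from $X$ and one from each $Y_i$. If the $Y_i$ lie in three blocks we get $00|2|2|1$. If only $Y_1,Y_2$ share a block we get $00|2|12$. If only $Y_2,Y_3$ do, we get $00|23|1$. If all three do, we get $00|123$.

(c): If $Y,Y'$ lie in different blocks, the earlier one has the weakly larger value, and $\alpha$ contains $000|33|22$. If they share a block but are not close, $\alpha$ contains $000|2244$.

(d): By (a), $X'\not\prec Y'$. So $\bl(X')\geq\bl(Y')$ or $\alpha_{X'}\geq\alpha_{Y'}$.

In the first case, $\bl(X)<\bl(Y')\leq\bl(X')<\bl(Y)$, and hence $\alpha_{X'}\leq\alpha_X<\alpha_Y\leq\alpha_{Y'}$. Avoiding $00|2|0|22$ forces $\bl(Y')=\bl(X')$. Avoiding $(00|03|22)^*=11|03|33$ then forces $\alpha_{X'}=\alpha_X$. Finally, avoiding $00|03|22$ forces $\alpha_{Y'}=\alpha_X+2$. This gives (i).

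In the second case, $\alpha_X<\alpha_{Y'}\leq\alpha_{X'}<\alpha_Y$, and hence $\bl(X')\leq\bl(X)<\bl(Y)\leq\bl(Y')$. Suppose $\gap(XY)\geq3$ and neither pair is close. According to which pairs share a block, $\alpha$ contains $2|00|33|1$, $002|33|1$, $(002|33|1)^*=2|00|133$ or $002|133$. This contradiction gives (ii).

(e): We have $\alpha_{Y'}\geq\alpha_Y$. So any second neighbor $X'$ of $Y$ satisfies (d)(i). There is at most one such run, and none if $\gap(XY')\geq3$. It remains to exclude $\gap(XY')=2$. In that case $\alpha_{Y'}=\alpha_Y=\alpha_X+2$ and $\bl(X)<\bl(Y')<\bl(Y)$. By (b), the only neighbors of $X$ are $Y$ and $Y'$. Every neighbor of $Y'$ is a neighbor of $Y$. Every neighbor of $X'$, if $X'$ exists, is a neighbor of $X$. By connectedness there are no further runs. So $\alpha$ is exceptional, a contradiction.
\end{proof}

Partition $S$ into \emph{tiles} as follows. Each edge of gap at least $2$ is a tile. For each $v$, the union of the edges $XY$ with $\alpha_X=v$ and $\alpha_Y=v+1$, if nonempty, is a single tile, called \emph{narrow}. A low run $X$ meets at most one narrow tile, and that tile is leftmost in the rows of $X$. By Lemma~\ref{lemma:structure}(b),
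\begin{equation}\label{eqn:twotiles}
\text{a run $X$ with $|X|\geq2$ meets at most two tiles.}
\end{equation}

Let $A$ be admissible, and let $A_{XY}$ be its restriction to an edge $XY$. Let $\sigma_{XY}$ list, for each row of $X$, the sum of the entries of $A$ left of $Y$. Let $\rho_{XY}$ list, for each column of $Y$, the sum of the entries above $X$. By (A2) and (A3), these are partitions, and
\begin{equation}\label{eqn:edge}
\text{$A_{XY}$ is $(\sigma_{XY},\rho_{XY})$-lattice.}
\end{equation}

\begin{lemma}\label{lemma:left}
Let $T$ be the leftmost tile meeting $X$. Let $\sigma$ list the row sums of $A|_T$ in the rows of $X$, and let $s$ be their total. If $T$ is narrow then $\sigma=(1^s)$. If $T=XY$ with $|Y|=1$ then $\sigma=(s)$.
\end{lemma}
\begin{proof}
By (A2), $\sigma$ is a partition. The cells of a narrow tile in one row form a chain, so (A1) bounds their sum by $1$. If $Y$ is a single column $j$, then (A2) gives $A_{i+1,j}\leq\sum_{l<j}A_{il}=0$ for consecutive rows $i,i+1$ of $X$.
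\end{proof}

\begin{proposition}\label{prop:unique}
An admissible matrix $A$ is determined by its margins.
\end{proposition}
\begin{proof}
Call a quantity \emph{known} if it is the same for all admissible matrices with the margins of $A$.

\smallskip
\noindent\textit{Step 1: For each tile $T$ and each run, the total of $A|_T$ in the rows or columns of that run is known.}

Let $A'$ be admissible with the same margins. Let $\delta(XY)$ be the total of $A-A'$ on the edge $XY$. Then $\delta$ sums to zero over the edges at each run. A \emph{square} is a function equal to $1$ on two edges $XY,X'Y'$, equal to $-1$ on two edges $XY',X'Y$, and zero elsewhere. We claim that $\delta$ is an integer combination of squares.

If $\delta\neq0$, let $X$ be the top run meeting its support, and let $Y$ be rightmost with $\delta(XY)\neq0$. The zero sums provide edges $XY'$ and $X'Y$ in the support, with $Y'$ left of $Y$ and $X'$ below $X$. By \eqref{eqn:convex}, $X'Y'$ is an edge. Subtracting a multiple of this square clears $XY$, and otherwise only changes edges lower down, or further left in the rows of $X$. Iterating proves the claim.

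By Lemma~\ref{lemma:structure}(a), each square lies in one tile. So $\delta$ sums to zero over the edges of a given tile at a given run, as required.

\smallskip
\noindent\textit{Step 2: The margins of $A|_T$ are known, for each tile $T$.}

By duality, it is enough to treat the rows of a low run $X$. If $|X|=1$, use Step~1. If $X$ meets only one tile, there is nothing to prove. Otherwise, by \eqref{eqn:twotiles}, $X$ meets exactly two tiles, and it suffices to find the row sums of the left one, $T$.

If $T$ is narrow, or $T=XY$ with $|Y|=1$, use Lemma~\ref{lemma:left} and Step~1. Otherwise $T=XY$ is thick. By Lemma~\ref{lemma:structure}(e), $X$ is the only neighbor of $Y$. Hence $\sigma_{XY}=\rho_{XY}=0$, and the column sums of $A_{XY}$ are those of $A$. By \eqref{eqn:edge} and Lemma~\ref{lemma:lattice}(a), $A_{XY}$ is diagonal. So its row sums are known.

\smallskip
\noindent\textit{Step 3: $A|_T$ is known, for each tile $T$.}

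Suppose $T$ is narrow. By (A1), the margins of $A|_T$ are at most $1$. By Step~2, the occupied rows and columns are known. Let $i$ be the lowest occupied row, and let $j$ be the rightmost occupied column with $(i,j)\in T$. If $A_{ij}=0$, the $1$'s of $A|_T$ in row $i$ and in column $j$ form a chain in $[i]\times[j]$ with sum $2$, contradicting (A1). So $A_{ij}=1$. Discarding this row and column and repeating determines $A|_T$.

Now let $T=XY$ have gap at least $2$. If $|X|=1$ or $|Y|=1$, the margins of $A_{XY}$ determine it. So assume $XY$ is thick. By Step~2, $\sigma_{XY}$, $\rho_{XY}$ and the margins of $A_{XY}$ are known. There are three cases.

\noindent\textit{Case 1:} (One of $X,Y$ has exactly two neighbors, and they are close) By duality, say $Y$ has the neighbors $X_1,X_2$, with $\alpha_{X_1}=\alpha_{X_2}+1$. Then $X_1$ lies directly above $X_2$, and $X$ is one of them. Every neighbor of $X_1$ is a neighbor of $X_2$. So, by Lemma~\ref{lemma:structure}(a), $Y$ is the only neighbor of $X_1$. Any other neighbor of $X_2$ therefore has value at most $\alpha_{X_1}$, and its edge has gap $1$.

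Thus $\sigma_{X_1Y}=0$ and, by Lemma~\ref{lemma:left}, $\sigma_{X_2Y}=(1^s)$ for a known $s\geq0$. By (A2) and (A3), the restriction of $A$ to $(X_1\cup X_2)\times Y$ is $((1^{|X_1|+s}),0)$-lattice. Its margins are known by Step~2, so Lemma~\ref{lemma:lattice}(b) determines it.

\noindent\textit{Case 2:} (Case~1 fails, and either $Y$ has no neighbor above $X$, or $X$ has no neighbor left of $Y$) By duality, assume the former, so $\rho_{XY}=0$. By \eqref{eqn:twotiles}, at most one tile meets $X$ to the left of $Y$. If there is none, then $\sigma_{XY}=0$. If it is narrow or a single column, Lemma~\ref{lemma:left} shows that $\sigma_{XY}$ is $(1^s)$ or $(s)$. In these situations, and also if $|X|=2$, \eqref{eqn:edge} and Lemma~\ref{lemma:lattice}(b) determine $A_{XY}$.

Otherwise $|X|\geq3$, and the left tile is a thick edge $XY'$. Lemma~\ref{lemma:structure}(e), applied to $XY'$, gives $\gap(XY)\geq3$. By parts (b) and (c) of that lemma, $Y$ and $Y'$ are the only neighbors of $X$, and they are close. That is Case~1, which we excluded.

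\noindent\textit{Case 3:} (Case~1 fails, $Y$ has a neighbor $X'$ above $X$, and $X$ has a neighbor $Y'$ left of $Y$) Since $\bl(X')\leq\bl(X)$, alternative (ii) of Lemma~\ref{lemma:structure}(d) holds. Suppose $\gap(XY)\geq3$. Then, up to duality, $X$ and $X'$ are close, so $\gap(X'Y)\geq2$. By the dual of Lemma~\ref{lemma:structure}(b), they are the only neighbors of $Y$. That is Case~1 again.

Hence $\gap(XY)=2$, and $XY'$ and $X'Y$ have gap $1$. By \eqref{eqn:twotiles}, Lemma~\ref{lemma:left} and their duals, $\sigma_{XY}=(1^s)$ and $\rho_{XY}=(1^r)$ for some $s,r\geq0$. A chain in the first $s$ rows of $XY$ can be extended by the $1$ lying left of $Y$ in the $s$-th row of $X$. A chain in the first $r$ columns can be extended by the $1$ lying above $X$ in the $r$-th column of $Y$. So (A1), applied at the bottom right cell of $XY$, shows that $A_{XY}$ satisfies \eqref{eqn:two}. Now \eqref{eqn:edge} and Lemma~\ref{lemma:lattice}(c) determine $A_{XY}$.
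\end{proof}

\noindent\emph{Conclusion of the proof of sufficiency:}
Let $\alpha\in\Comp_n(D)$ be any composition avoiding $\SKM$. Let $K$ run over the components of the comparability graph of $\prec$ with at least two elements. Each subsequence $\alpha|_K$, with the inherited blocks, is connected and avoids $\SKM$. We have $\mult(\alpha|_K)=1$, by Lemma~\ref{lemma:exceptional} if $\alpha|_K$ is exceptional, and by Proposition~\ref{prop:unique} and Theorem~\ref{thm:model}(II) otherwise.

Each variable $z_{ij}$ with $(i,j)\in S$ belongs to one $K$. Each substitution in (H1)--(H3) for $\alpha|_K$ comes from a substitution for $\alpha$, with the same degree bound, that fixes the variables of the other components. Hence
\[\HH(\alpha)\subseteq\bigotimes_K\HH(\alpha|_K).\]
The weight spaces of each factor have dimension at most one, and the weights of different factors have disjoint supports. So the weight spaces of $\HH(\alpha)$ have dimension at most one. By Theorem~\ref{thm:model}(I) and Proposition~\ref{prop:F}, $\mult(\alpha)=1$.\qed

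\medskip
\noindent\emph{Proof of Corollary~\ref{cor:three}:}
Suppose $N\alpha$ contains $\beta\in\SKM$ at $j_1<\cdots<j_k$. Whenever $s<t$ and $\beta_s<\beta_t$, we have $3\alpha_{j_t}-3\alpha_{j_s}\geq3$. The only differences in $\SKM$ exceeding $3$ occur in $000|2244$ and its dual. They equal $4$, and are sums of two successive positive differences. So $3\alpha$ contains $\beta$ in the same positions, and the first assertion follows from Theorem~\ref{thm:main}. For the second, take $\alpha=00|01|11$. Then $2\alpha$ is exceptional, so $\mult(\alpha)\leq\mult(2\alpha)=1$, whereas $3\alpha$ contains $00|03|22$.\qed

\end{document}
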